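\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{char}

\title[Lower Bounds for Wronski Systems]{Lower Bounds for Wronski Systems\\ by Entropy Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Soprunova and Sottile that computes the
degree of a Wronski projection of a real toric variety from a balanced
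triangulation. A single convex minimization deforms the projection to a
simplicial map. For order polytopes this gives their lower bound on the number
of real solutions, the sign-imbalance. The proof also produces a term, coming
from simplices of even volume, that is missing from the published statement.
Examples show that without it both the degree formula and the lower bound can
fail.
\end{abstract}

\maketitle

\section*{Introduction}

A system of real polynomial equations may have many complex solutions and no
real one. Real solutions are forced when they form a fiber of a map of nonzero
degree. Eremenko and Gabrielov~\cite{EG} used this principle in the Schubert
calculus, and Soprunova and Sottile~\cite{SS06} carried it to sparse systems. To
a regular balanced triangulation of a lattice polytope they attach a projection
of a real toric variety, whose fibers are the solution sets of \emph{Wronski
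systems}. Their Theorem~3.5 assumes that the double cover of the variety is
oriented and that its toric degeneration avoids the center of projection. It
asserts that the absolute degree, or \emph{characteristic}, is then the
\emph{signature} of the triangulation, a signed count of the simplices of odd
volume. For the order polytope of a poset ranked mod~$2$, it follows that the
sign-imbalance is a lower bound for the number of real solutions.

Their proof orients the variety through Cox's quotient construction, identifies
its limit by means of initial ideals, and studies the solutions that cluster
near each limiting component. They later described the variety by gluing copies
of the polytope~\cite{SS13}, following~\cite{DJ,NN}, and so characterized
orientability. The unimodular case of the theorem appears
in~\cite[Theorem~7.13]{So}, and the general case is quoted in~\cite{JW,CJM}.
Recently Bihan~\cite{Bi} computed degrees of sparse maps on the positive
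orthant. He transports the map to the polytope by the moment map and, under a
half-space condition on the coefficients, deforms it to a piecewise linear map.

Our proof has one lemma. Minimizing a combination of the lifting function and
negative entropy parametrizes the whole degeneration, \emph{including its
limit}, by a fixed space. The projection is thereby homotopic to a simplicial
map, whose degree can be read off. No solution is followed as it degenerates,
and no quotient, initial ideal or smoothness statement is needed. The
ingredients are known. The glued space is essentially that of~\cite{SS13}, and
the passage to a simplicial model is in the spirit of Viro's
patchworking~\cite{Vi} and of~\cite{Bi}. The minimization is that of Birch's
theorem~\cite{Birch}; for its relation to toric degenerations
see~\cite{STVR,PSV}. What we add is to use it as the homotopy.

The resulting formula corrects the published one. It equals the signature when
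all simplices are odd, and more generally under a mod~$2$ condition that holds
in every example of~\cite{SS06}. In particular the theorem on posets stands. But
even simplices can contribute, and \emph{Theorem~3.5 of~\cite{SS06} is false as
stated}. We compute the characteristic exactly under its hypotheses, so we
recover that theorem in every case in which it is true.

Section~\ref{S:setup} fixes notation, Section~\ref{S:lemma} proves the lemma,
and Section~\ref{S:char} proves the theorem. Section~\ref{S:posets} treats
posets. Section~\ref{S:examples}, which is not needed for the proofs, gives the
counterexamples.

\section{Wronski Systems as Fibers of a Map}\label{S:setup}

Let $\Delta\subset\{1\}\times\R^n$ be a lattice polytope of dimension $n\geq1$
and put $A:=\Delta\cap\Z^{n+1}$. Let $T$ be a triangulation of $\Delta$ with
vertex set $A$. By a simplex of $T$ we mean one of dimension $n$. We assume that
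$T$ is \emph{regular}, with lifting function $\omega\colon A\to\R$: each simplex
$\tau$ has a linear function $L_\tau$ with $L_\tau\leq\omega$ on $A$, and
equality exactly at the vertices of $\tau$. We also assume that $T$ is
\emph{balanced}: there is a coloring $\kappa\colon A\to\{0,\dotsc,n\}$ in which
each simplex has one vertex $m_i$ of each color $i$.

Set $\sgn(\tau):=\sgn\det(m_0,\dotsc,m_n)$. Adjacent simplices have opposite
signs. Call $\tau$ \emph{odd} or \emph{even} according to the parity of this
determinant. The \emph{signature} of $T$ is
\[
  \sigma(T)\ :=\ \Bigl|\sum_{\tau\text{ odd}}\sgn(\tau)\Bigr|\,.
\]

Fix weights $\alpha_m>0$ for $m\in A$. (In~\cite{SS06} the sign of $\alpha_m$
may depend on $\kappa(m)$, which only reflects coordinates in the target.) For
$z\in\R^A$, $x\in(\R^\times)^{n+1}$ and $s>0$, put
\[
  \pi(z)\ :=\ \sum_{m\in A}\alpha_m z_m\, e_{\kappa(m)}\ \in\ \R^{n+1}\,,
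  \qquad
  \varphi_s(x)\ :=\ \bigl(s^{\omega(m)}x^m\mid m\in A\bigr)\,.
\]
The map $\pi$ is the \emph{Wronski projection}. The closure $C_s\subset\R^A$ of
the image of $\varphi_s$ is a cone. We say that \emph{the degeneration avoids
the center} if $\pi(z)\neq0$ for all nonzero $z\in C_s$ and all $0<s\leq1$.

Let $\Gamma:=\{\pm1\}^{n+1}$. For a facet $F$ of $\Delta$, let $\ell_F$ be the
primitive integer linear form that vanishes on $F$ and is nonnegative on
$\Delta$. Define $\epsilon_F\in\Gamma$ by $\epsilon_F^m=(-1)^{\ell_F(m)}$ for
all $m\in\Z^{n+1}$.

\begin{defn}
A vector $v\in\Z^{n+1}$ is \emph{orienting} if $\ell_F(v)$ is odd for every
facet $F$.
\end{defn}

Suppose that $v$ is orienting and that the degeneration avoids the center. Let
$U:=\Gamma\times\R^n_{>0}$, with the component indexed by $\epsilon$ given
$\epsilon^v$ times its standard orientation. With $G:=\pi\circ\varphi_1$, define
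\[
  f\ \colon\ U\longrightarrow S^n\,,\qquad
  f(\epsilon,t)\ :=\ G(x)/|G(x)|\,,\quad\text{where }x=\epsilon\cdot(1,t)\,.
\]
A \emph{Wronski system} consists of $n$ independent real linear combinations of
the equations $G_0(1,t)=\dotsb=G_n(1,t)=0$. It says that $G(1,t)$ is a multiple
of a given $p\in S^n$. Since $G(x_0,t)=x_0G(1,t)\neq0$, its solutions in
$(\R^\times)^n$ correspond bijectively to the points of $f^{-1}(p)$.

Call $p$ \emph{regular} if these solutions are simple and no nonzero $z\in C_1$
with a zero coordinate has $\pi(z)\in\R p$. In~\cite{SS06} all systems are
assumed \emph{generic}: they have Newton polytope $\Delta$ and
$n!\operatorname{vol}(\Delta)$ simple solutions in the complex torus. Such a
system has no solution in a boundary orbit of the toric
variety~\cite[Theorem~B]{Be}, so its point $p$ is regular.

\begin{defn}
The \emph{characteristic} $\ch(f)$ is the absolute value of the sum of the local
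degrees of $f$ at the points over a regular $p$.
\end{defn}

We will see that $\ch(f)$ does not depend on $p$. As each local degree is
$\pm1$, it is a lower bound for the number of real solutions.

\begin{rem}
This is the characteristic of~\cite{SS06}. There, \emph{Cox-oriented} means that
an orienting vector exists and that two lattices have odd index: the one spanned
by $A$ and the one spanned by the facet normals. We will not need the index
conditions. Under them, $U$ is the dense torus in the double cover $Y^+_\Delta$
of the real toric variety. In Cox's coordinates $\zeta_F$ one has
$x^m=\prod_F\zeta_F^{\ell_F(m)}$. On each orthant, the standard orientation of
these coordinates differs from that given by the $\log|\zeta_F|$ by the sign
$\prod_F\sgn\zeta_F=\sgn x^v$. Hence the Cox orientation is ours, up to a global
sign. If $Y^+_\Delta$ has two components, there are two orienting vectors
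mod~$2$, and they give the two relative orientations.
\end{rem}

\section{Parametrizing the Degeneration}\label{S:lemma}

For $y\in\Delta$ and $\theta\in[0,1]$, consider the polytope and the function
\begin{align*}
  Q_y\ &:=\ \Bigl\{z\in\R^A_{\geq0}\ \Bigm|\ \sum_m z_m\,m=y\Bigr\}\,,\\
  E_\theta(z)\ &:=\ (1-\theta)\sum_m\omega(m)z_m\ +\ \theta\sum_m z_m\log z_m\,,
\end{align*}
where $0\log0=0$. Every $z\in Q_y$ has coordinate sum $1$.

\begin{lemma}\label{L:entropy}
The function $E_\theta$ has a unique minimizer $\beta(\theta,y)$ on $Q_y$, and
$\beta$ is continuous on $[0,1]\times\Delta$. Moreover:
\begin{enumerate}
\item[(i)] $\beta(0,y)$ is the vector of barycentric coordinates of $y$ in $T$.
\item[(ii)] For $\theta>0$ and $s:=e^{1-1/\theta}$, the map
  $\beta(\theta,\cdot)$ is a homeomorphism from the interior of $\Delta$ onto
  the set of vectors $\varphi_s(x)$ with $x\in\R^{n+1}_{>0}$ and coordinate
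  sum~$1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta>0$, uniqueness follows from strict convexity. If $y\in\tau$, then
$E_0(z)\geq\sum z_mL_\tau(m)=L_\tau(y)$ on $Q_y$, with equality exactly when $z$
is supported on the vertices of $\tau$. This gives uniqueness for $\theta=0$,
and~(i).

Let $(\theta_k,y_k)\to(\theta,y)$, and let $z\in Q_y$ be a limit point of the
bounded sequence $\beta(\theta_k,y_k)$. Near $y$, the polytope $\Delta$ is a
cone with apex $y$. So $y_k=(1-\delta_k)y+\delta_ky_k'$ with $y_k'\in\Delta$ and
$\delta_k\to0^+$. The points
$(1-\delta_k)\beta(\theta,y)+\delta_k\beta(0,y_k')$ lie in $Q_{y_k}$ and tend to
$\beta(\theta,y)$. Comparing them with the minimizers gives
$E_\theta(z)\leq E_\theta(\beta(\theta,y))$ in the limit. Thus
$z=\beta(\theta,y)$, and $\beta$ is continuous.

Let $\theta>0$. The point $y$ is interior exactly when $Q_y$ contains a vector
with all coordinates positive. In that case the minimizer is such a vector,
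because $z_m\log z_m$ has slope $-\infty$ at $0$. By convexity and Lagrange
multipliers, a positive $z\in Q_y$ is the minimizer if and only if
$(1-\theta)\omega(m)+\theta(1+\log z_m)$ is a linear function of $m$. The
constant function is linear on $A$, so this says that $z=\varphi_s(x)$ for some
$x\in\R^{n+1}_{>0}$. This proves~(ii), the inverse map being
$z\mapsto\sum z_m\,m$.
\end{proof}

Let $\Gamma$ act on $\R^A$ by $(\epsilon\cdot z)_m:=\epsilon^mz_m$. Taking
closures in~(ii) gives
\begin{equation}\label{E:cone}
  C_s\ =\ \{\lambda\,\epsilon\cdot\beta(\theta,y)\mid
          \lambda\geq0,\ \epsilon\in\Gamma,\ y\in\Delta\}\,,
  \qquad s=e^{1-1/\theta}\,.
\end{equation}

\section{Computation of the Degree}\label{S:char}

For a simplex $\tau$, let $\overline\tau\subset\F_2^{n+1}$ be the span of its
vertices mod~$2$, and let $k(\tau)$ be the codimension of $\overline\tau$. Set
\[
  \mu(\tau)\ :=\
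  \begin{cases}2^{k(\tau)}&\text{if $v$ mod $2$ lies in }\overline\tau\,,\\
               0&\text{otherwise.}\end{cases}
\]
Odd simplices are those with $k(\tau)=0$, and they have $\mu(\tau)=1$.

\begin{thm}\label{T:main}
Suppose that $v$ is orienting and that the degeneration avoids the center. Then
\[
  \ch(f)\ =\ \Bigl|\sum_{\tau\textup{ odd}}\sgn(\tau)
       \ +\sum_{\tau\textup{ even}}\mu(\tau)\sgn(\tau)\Bigr|\,,
\]
and every generic Wronski system has at least this many real solutions. In
particular, $\ch(f)=\sigma(T)$ if all simplices are odd, or more generally if
$v$ mod $2$ lies in $\overline\tau$ for no even simplex $\tau$.
\end{thm}

\begin{ex}
Only one triangulation in~\cite{SS06} has an even simplex. It divides the unit
cube into four corner simplices of one sign and a central simplex of normalized
volume $2$. Here $v=(0;1,1,1)$. The sum of the last three coordinates is odd at
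$v$ and even at the vertices of the central simplex. That simplex therefore has
$\mu=0$, and the characteristic is the signature, $4$.
\end{ex}

We use the following standard facts. Let $M$ be a finite cell complex of
dimension $n$ whose $n$-cells are oriented so that their sum $[M]$ is a cycle. A
continuous map $g\colon M\to S^n$ has a degree, defined by
$g_*[M]=\deg(g)[S^n]$, which is invariant under homotopy. If $g^{-1}(p)$ lies in
the open $n$-cells and $g$ is a local homeomorphism at each of its points, then
$\deg(g)$ is the sum of the local degrees at those points. This is the excision
argument of~\cite[Proposition~2.30]{Ha}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Form $M$ from $\Gamma\times\Delta$ by identifying $(\epsilon,y)$ with
$(\epsilon\epsilon_F,y)$ whenever $y$ lies on the facet $F$. Give the cell
$\{\epsilon\}\times\Delta$ the standard orientation times $\epsilon^v$. Since
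$\epsilon_F^v=-1$, identified facets cancel, and the sum of the $n$-cells is a
cycle. For $\theta\in[0,1]$, define
\[
  \Phi_\theta(\epsilon,y)\ :=\ \pi\bigl(\epsilon\cdot\beta(\theta,y)\bigr)\,.
\]
If $y\in F$, then $\beta(\theta,y)$ is supported on $F$, so it is fixed by
$\epsilon_F$. Thus $\Phi_\theta$ is defined on $M$. It does not vanish for
$\theta>0$, by~\eqref{E:cone} and the hypothesis on the center. Nor does it
vanish for $\theta=0$, because the nonzero coordinates of $\beta(0,y)$ have
distinct colors. Hence $f_\theta:=\Phi_\theta/|\Phi_\theta|\colon M\to S^n$ is a
homotopy, and $\deg f_1=\deg f_0$.

\emph{The map $f_1$.} By Lemma~\ref{L:entropy}(ii), there is a homeomorphism
$y\mapsto t$ from the interior of $\Delta$ to $\R^n_{>0}$ such that $\beta(1,y)$
is a positive multiple of $\varphi_1(1,t)$. Applied in each cell, it identifies
the union of the open $n$-cells with $U$, and $f_1$ with $f$. The orientations
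agree up to one global sign. The other cells miss the fiber over a regular $p$,
since $\beta(1,y)$ has a zero coordinate for $y\in\partial\Delta$. Therefore
$\ch(f)=|\deg f_1|$.

\emph{The map $f_0$.} On $\{\epsilon\}\times\tau$, the map $\Phi_0$ is the
restriction of the linear map $m_i\mapsto\epsilon^{m_i}\alpha_{m_i}e_i$. Take
$p$ in the open positive orthant. It has a preimage in $\{\epsilon\}\times\tau$
exactly when $\epsilon$ lies in the subgroup
\[
  H_\tau\ :=\ \{\epsilon\in\Gamma\mid\epsilon^{m_0}=\dotsb=\epsilon^{m_n}=1\}\,.
\]
That preimage is unique and interior to $\tau$, and its local degree is
$\epsilon^v\sgn(\tau)$. Hence
\[
  \deg f_0\ =\ \sum_\tau\sgn(\tau)\sum_{\epsilon\in H_\tau}\epsilon^v\,.
\]
The group $H_\tau$ is the annihilator of $\overline\tau$. It has order
$2^{k(\tau)}$, and the character $\epsilon\mapsto\epsilon^v$ is trivial on it
exactly when $v$ mod $2$ lies in $\overline\tau$. So the inner sum is
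$\mu(\tau)$.
\end{proof}

Theorem~3.5 of~\cite{SS06} also covers the members of a degeneration that
precede its first meeting with the center.

\begin{cor}\label{C:small}
Let $v$ be orienting and the weights arbitrary positive numbers. There is an
$s_0>0$ such that $\pi$ has no zero on $C_s\setminus\{0\}$ for $0<s<s_0$. For
any such $s_0$ and $s$, the hypotheses and conclusions of Theorem~\ref{T:main}
hold for the weights $\alpha_ms^{\omega(m)}$.
\end{cor}

\begin{proof}
The map $\Phi_0$ has no zero on the compact space $M$, so neither does
$\Phi_\theta$ for small $\theta$. Now use~\eqref{E:cone}. The new projection on
$C_{s'}$ is the old projection on $C_{ss'}$, which gives the second statement.
\end{proof}

\section{Systems from Posets}\label{S:posets}

Let $P$ be a poset with $n$ elements. Its order polytope consists of the
order-preserving maps $P\to[0,1]$, and its lattice points are the indicator
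vectors of the upper order ideals $J$. Sorting coordinates triangulates it, with
one simplex for each flag $J_0\subsetneq\dotsb\subsetneq J_n$ of ideals, that
is, for each linear extension~\cite{St}. Color $J$ by $|J|$. The Wronski
polynomials are then $\sum_Jc_{|J|}\alpha_Jt^J$. The \emph{sign-imbalance}
$\sigma(P)$ is the absolute value of the sum of the signs of the linear
extensions, viewed as permutations.

\begin{thm}[{\cite[Theorem~4.3]{SS06}}]\label{T:poset}
Suppose that the lengths of all maximal chains of $P$ have the same parity. For
any weights whose signs depend only on $|J|$, a generic Wronski system has at
least $\sigma(P)$ real solutions.
\end{thm}

\begin{proof}
We check the hypotheses of Theorem~\ref{T:main}, as in~\cite[\S4]{SS06}.

Subtracting consecutive columns turns the vertex matrix of a flag into a
permutation matrix. So every simplex is odd and $\sigma(T)=\sigma(P)$.

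Put $\omega(J):=-|J|^2$. Given a flag, let $L_\tau$ be the linear function with
coefficient $1-2k$ at the element of $J_k\setminus J_{k-1}$ and no constant
term. Then $L_\tau(J)\leq-(1+3+\dotsb+(2|J|-1))=\omega(J)$, with equality
exactly when $J$ is in the flag. So $T$ is regular.

On $C_s$, the product $z_Jz_K$ is a positive constant times
$z_{J\cap K}z_{J\cup K}$. Given a nonzero $z\in C_s$, choose $J$ of least size
with $z_J\neq0$. Any other $K$ of that size has $z_{J\cap K}=0$, and so $z_K=0$.
Thus coordinate $|J|$ of $\pi(z)$ is $\alpha_Jz_J\neq0$, and the center is
avoided.

The facet forms are $y_a$ for $a$ minimal, $y_b-y_a$ for $b$ covering $a$, and
$y_0-y_a$ for $a$ maximal, where $y_0$ is the homogenizing coordinate. Let $v_a$
be the number of elements in a saturated chain from a minimal element to $a$.
Its parity does not depend on the chain, as any two extend in the same way to
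maximal chains. Let $v_0$ be one more than the number of elements in a maximal
chain. Then $v$ is orienting.
\end{proof}

\begin{rem}
The condition on signs, which~\cite{SS06} imposes in its Section~3, is needed.
For two incomparable chains with two elements each, $\sigma(P)=2$. In monomial
coordinates, with one weight equal to $-1$, we have the Wronski system
\[
  x_1+y_1\ =\ x_2+x_1y_1+y_2\ =\ x_2y_1-x_1y_2\ =\ 0\,,\qquad x_2y_2=1\,.
\]
The first three equations force $x_2+y_2=0$, so the fiber on the real toric
variety is empty. By compactness, so are all nearby fibers.
\end{rem}

\section{Examples with Even Simplices}\label{S:examples}

In~\cite{SS06} an even simplex is discarded because it does not cover every
orthant of the target. However, over an orthant that it does cover it gives
$2^{k(\tau)}$ preimages, and their signs need not cancel. In both examples
below, take $\alpha_m=s^{\omega(m)}$ with $s$ small. The degeneration then
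avoids the center, by Corollary~\ref{C:small}.

\subsection{The characteristic need not be the signature}

Let $\Delta\subset\R^3$ be given by
\[
  0\leq x\,,\quad 0\leq y\leq1\,,\quad 0\leq z\leq2\,,\quad
  2x\ \leq\ 2y+z\ \leq\ 4-2x\,.
\]
This is a $1\times1\times2$ box with two corners removed, of normalized volume
$8$. The vector $v=(0;1,1,1)$ is orienting, and is the only such vector mod~$2$.
Here are the lattice points, colored by their letters, with their heights.
\[
\begin{array}{c|cccccccc}
      & a & b & c & d & a' & b' & c' & d'\\\hline
 (x,y,z) & 001&110&102&011&012&002&010&000\\
 \omega&0&0&0&0&2&1&1&2
\end{array}
\]
The following four simplices are cells of the induced subdivision.
\[
\begin{array}{c|cccc}
 \tau   & abcd & abc'd & abcd' & abc'd'\\\hline
 L_\tau & 0 & 1-x-z & 2+2x-4y-2z & 2-x-y-2z\\
 \det   & -2 & 1 & 1 & -1
\end{array}
\]
The half-turn $(x,y,z)\mapsto(x,1-y,2-z)$ preserves $\omega$. It carries the
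last three to $ab'cd$, $a'bcd$ and $a'b'cd$, with the same determinants. The
volumes add up to $8$, so these seven simplices form a regular balanced
triangulation, with $\sigma(T)=2$. All hypotheses of~\cite[Theorem~3.5]{SS06}
hold. The toric variety is also normal, since the only lattice vector that could
be missing from the semigroup, $\frac12(a+b+c+d)$, equals $b+b'$.

But $v\equiv a+b$ mod $2$, so $\mu(abcd)=2$ and $\ch(f)=|2-2|=0$. This can be
checked without Theorem~\ref{T:main}. The map $(x,y,z)\mapsto(-x,-y,-z)$
reverses the orientation of $U$. It negates the monomials of colors $a$ and $c$
and fixes the others, so it covers a rotation of $S^3$. Hence the degree is
zero.

\subsection{The signature need not be a lower bound}

Let $\bx_i,\by_i$, for $i=1,2,3$, be the standard basis of $\Z^6$. We work in
the lattice $\Lambda$ of vectors with even coordinate sum. Put $\bw_1:=-\by_3$,
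$\bw_2:=\by_1$ and $\bw_3:=\by_2$. Let $\Delta$ be the convex hull of $0$ and
the twelve points
\[
  a_i:=\by_i-\bx_i\,,\qquad a_i':=\bw_i+\bx_i\,,\qquad
  b_i:=\by_i+\bx_i\,,\qquad b_i':=\bw_i-\by_i\,.
\]
These twelve are shortest vectors of $\Lambda$, so $\Delta$ contains no further
lattice points. The seven color classes are $\{0\}$, $\{a_i,a_i'\}$ and
$\{b_i,b_i'\}$. A \emph{selection} picks one point from each of the six pairs.
Call the index $i$ \emph{closed} if both $a_i$ and $b_i$ are selected.

\emph{The triangulation.} Let $\omega$ vanish at $0$, $a_i$ and $b_i$. Put
$\omega(a_i')=P_i$ and $\omega(b_i')=Q_i$, where $0<P_i<Q_i$ and $Q_2+Q_3<P_1$;
for instance $P=(5,1,1)$ and $Q=(6,2,2)$. Given a selection, we seek a linear
function $u$ agreeing with $\omega$ on it. Its values $X_i,Y_i,W_i$ at
$\bx_i,\by_i,\bw_i$ must be related as follows.
\[
\begin{array}{c|cccc}
 \text{selected}& a_i,b_i & a_i',b_i & a_i,b_i' & a_i',b_i'\\\hline
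 X_i & 0 & P_i-W_i & W_i-Q_i & P_i-W_i\\
 Y_i & 0 & W_i-P_i & W_i-Q_i & W_i-Q_i
\end{array}
\]
Let $R_i$ be $P_i$ if $b_i$ is selected, and $Q_i$ otherwise. These equations
have a unique solution. It has $W_1=\sum_{i>j}R_i$ if $j$ is the last closed
index, and $2W_1=R_1+R_2+R_3$ if no index is closed.

In each column of the table, $u<\omega$ at the two unselected points of index
$i$ exactly when $2W_i<P_i+R_i$. This holds for $i=1$ because $Q_2+Q_3<P_1$. If
it holds for some $i<3$, then $W_{i+1}=Y_i\leq0$, so it holds for $i+1$. Thus
each of the $64$ selections spans, together with $0$, a cell of the subdivision
induced by $\omega$.

Let $u_0$ be the sum of the three $\by$-coordinates. On the twelve points,
$1-u_0$ is the limiting case $P=(2,0,0)$, $Q=(3,1,1)$ of $\omega$. For these
values, $u_0+u$ is $1$ on the selection and at most $1$ on $\Delta$. So in each
cell the facet opposite $0$ lies on $\partial\Delta$. Every other facet is
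shared by two of the $64$ cells. Hence they form a regular balanced
triangulation $T$ of $\Delta$, and the $u_0+u$ are the facet normals of
$\Delta$.

\emph{The orientation.} For these limiting values, the six coefficients of $u$
are all in $\Z$ or all in $\frac12+\Z$, so $u$ is integral on $\Lambda$. Every
facet thus has lattice distance $1$ from the origin, and $v=(1;0)$ is orienting.
If $i$ is the only index that is not closed, then $u$ vanishes on the other
coordinates and $(X_i,Y_i)$ is $(P_i,-P_i)$, $(-Q_i,-Q_i)$ or $(P_i,-Q_i)$.
These generate $\Z^2$, as $Q_i-P_i=1$. Half-integral $u$ also occur, so the
facet normals generate the dual of $\Lambda$.

\emph{The signature.} The $2\times2$ diagonal block of index $i$ in the matrix
of a selection has determinant $\pm2$ if $i$ is closed, and $\pm1$ otherwise.
With $c\geq1$ closed indices the matrix is block triangular, with determinant
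$\pm2^c$. With none, the elimination leading to $2W_1=R_1+R_2+R_3$ gives
determinant $\pm2$. Since $\Lambda$ has index $2$ in $\Z^6$, the simplices with
$c\leq1$ are unimodular and the rest are even. In particular the points span
$\Lambda$, and all hypotheses of~\cite[Theorem~3.5]{SS06} hold. Up to a global
sign, $\sgn(\tau)$ is $-1$ to the number of primed vertices. Summing over the
three choices at an index that is not closed gives $-1-1+1=-1$. Therefore
$\sigma(T)=|(-1)^3+3(-1)^2|=2$.

\emph{The solutions.} Consider the Wronski system
\[
  \alpha_{a_i}t^{a_i}+\alpha_{a_i'}t^{a_i'}\ =\
  \alpha_{b_i}t^{b_i}+\alpha_{b_i'}t^{b_i'}\ =\ 0\,,\qquad i=1,2,3\,,
\]
on the torus with character lattice $\Lambda$. By multilinearity, the
determinant of the vectors $a_i'-a_i$ and $b_i'-b_i$ is, up to sign, the sum of
the normalized volumes of all the simplices, which is $76$. So this binomial
system has $76$ simple complex solutions, and it is generic after taking general
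linear combinations of its equations. At a real solution the three numbers
$t^{a_i'-a_i}$ would be negative. But their product is a square, because
\[
  \sum_{i=1}^3(a_i'-a_i)\ =\ 2(\bx_1+\bx_2+\bx_3-\by_3)\ \in\ 2\Lambda\,.
\]
So there is no real solution, although the signature is $2$. This agrees with
Theorem~\ref{T:main}, which gives $\ch(f)=|2-3\cdot2+4|=0$.

The toric variety of this second example is not normal. Normality is not among
the hypotheses of~\cite[Theorem~3.5]{SS06}, although it is mentioned where the
characteristic is defined. The first example shows that adding it would not
restore the equality $\ch(f)=\sigma(T)$. We do not know whether it would restore
the lower bound $\sigma(T)$.

\end{document}
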